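\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage{float}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\counterwithin{figure}{section}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\lrcornerqed}{\hfill $\lrcorner$}
\newcommand{\R}{\mathsf{R}}
\newcommand{\U}{\mathsf{U}}

\title{A short bijective enumeration of lattice paths by flaws\\ for a boundary of rational slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For coprime positive integers $a,b$, let $W_k(g)$ consist of the paths from $(0,0)$ to $(ga,gb)$, with unit steps right and up, that have exactly $k$ lattice points strictly above the line $ay=bx$. Firoozi, Jedwab and Rattan proved that removing an explicit subset from $W_k(g)$ leaves a set in bijection with $W_{k+1}(g)$, and combined this with a theorem of Bizley to evaluate $|W_k(g)|$. We give a much shorter bijection. It sorts the steps of a path into two lists, using a classical device from the theory of random walks, moves a single step from one list to the other, and undoes the sorting. We then obtain the formula for $|W_k(g)|$ without assuming Bizley's theorem, which emerges as a by-product. All proofs are elementary and self-contained.
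\end{abstract}

\section{Introduction}
\label{sec:intro}

Figure~\ref{fig:sample} shows two lattice paths from $(0,0)$ to $(6,4)$. The first has four points above the diagonal and the second has five. We shall describe a simple reversible rule that turns the first path into the second, and that applies to all but an explicit family of paths.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.65]
  \draw[gray!30] (0,0) grid (6,4);
  \draw[thick,red!60] (0,0) -- (6,4);
  \draw[ultra thick,blue] (0,0) -- (0,1) -- (2,1) -- (2,2) -- (5,2) -- (5,4) -- (6,4);
  \fill[orange] (0,1) circle (4pt) (1,1) circle (4pt) (2,2) circle (4pt) (5,4) circle (4pt);
  \draw[->,thick] (6.8,2) -- (8.2,2);
  \begin{scope}[shift={(9,0)}]
    \draw[gray!30] (0,0) grid (6,4);
    \draw[thick,red!60] (0,0) -- (6,4);
    \draw[ultra thick,blue] (0,0) -- (0,1) -- (2,1) -- (2,2) -- (3,2) -- (3,3) -- (6,3) -- (6,4);
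    \fill[orange] (0,1) circle (4pt) (1,1) circle (4pt) (2,2) circle (4pt) (3,3) circle (4pt) (4,3) circle (4pt);
  \end{scope}
\end{tikzpicture}
\caption{A path in $W_4(2)$ and its image in $W_5(2)$, for $(a,b)=(3,2)$. Flaws are orange.}
\label{fig:sample}
\end{figure}

Fix coprime positive integers $a$ and $b$, and call the line $ay=bx$ the \textit{boundary}. A \textit{path} is a finite, possibly empty, word in the steps $\R=(1,0)$ and $\U=(0,1)$, drawn starting from $(0,0)$. We write $pq$ for the concatenation of paths $p$ and~$q$. A \textit{flaw} of a path is one of its lattice points that lies strictly above the boundary. The next two definitions are those of Firoozi, Jedwab and Rattan~\cite{FJR}.

\begin{definition}[Sets $W(g)$ and $W_k(g)$]
For a positive integer $g$, the set $W(g)$ consists of the paths ending at $(ga,gb)$, and $W_k(g)$ consists of its members with exactly $k$ flaws. \lrcornerqed
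\end{definition}

A path in $W(g)$ has $g(a+b)$ steps, and neither of its ends is a flaw. It therefore has at most $g(a+b)-1$ flaws, and is said to have \textit{max flaws} if it attains this bound.

\begin{definition}[Subset $S_k(g)$]
\label{def:S}
Let $0\le k<g(a+b)-1$. If $k=j(a+b)-1$ for an integer $j$ (so that $0<j<g$), put
\[
S_k(g) \coloneqq \{p_1p_2 : p_1\in W_0(g-j) \text{ and } p_2\in W_k(j)\}.
\]
Otherwise put $S_k(g)\coloneqq\varnothing$. \lrcornerqed
\end{definition}

Thus $S_k(g)$ is a subset of $W_k(g)$. Each of its members, called a \textit{min-max path}, is a path with no flaws followed by a path with max flaws.

\subsection{The main combinatorial result and its consequences}

Our purpose is to give a short proof of the following theorem.

\begin{thm}[Main combinatorial result {\cite[Theorem 1.5]{FJR}}]
\label{thm:main}
For $0\le k<g(a+b)-1$, there is an explicit bijection from $W_k(g)\setminus S_k(g)$ to $W_{k+1}(g)$. In particular,
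\[
|W_k(g)\setminus S_k(g)| = |W_{k+1}(g)|.
\]
\end{thm}

The proof is in Section~\ref{sec:proof}, which can be read next: it needs only the definitions above. To state the consequences, we name the two extreme counts
\[
d_g \coloneqq |W_0(g)| \quad\text{and}\quad m_g \coloneqq |W_{g(a+b)-1}(g)| \qquad \text{for } g\ge 1,
\]
and set $d_0\coloneqq 1$. These numbers are positive, as the paths $\R^{ga}\U^{gb}$ and $\U^{gb}\R^{ga}$ show.

\begin{cor}[Blocks of equal values]
\label{cor:blocks}
Let $0\le j<g$ and $j(a+b)\le k<(j+1)(a+b)$. Then $|W_k(g)|$ equals
\begin{equation}
\label{eq:mu}
\mu_j(g) \coloneqq \sum_{i=j+1}^{g} m_i\, d_{g-i}.
\end{equation}
Hence $|W_k(g)|$ is constant on each such block of values of $k$, and $\mu_0(g)>\mu_1(g)>\dots>\mu_{g-1}(g)$.
\end{cor}

\begin{proof}
Repeated use of Theorem~\ref{thm:main} gives $|W_k(g)| = m_g+\sum_{t=k}^{g(a+b)-2}|S_t(g)|$. By Definition~\ref{def:S}, the nonzero terms of the sum are $|S_{i(a+b)-1}(g)| = m_i\,d_{g-i}$ for $j<i<g$.
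\end{proof}

\subsection{The main enumerative result}

For $i\ge1$, and for a partition $\lambda$ having $r_i$ parts equal to $i$ and $\ell(\lambda)$ parts in all, put
\[
c_i \coloneqq \frac{1}{i(a+b)}\binom{i(a+b)}{ia}
\qquad\text{and}\qquad
c_\lambda \coloneqq \prod_{i\ge1}\frac{c_i^{r_i}}{r_i!}.
\]
Let $H_0=E_0=1$, and for $g\ge 1$ let
\[
H_g \coloneqq \sum_{\lambda\vdash g}c_\lambda
\qquad\text{and}\qquad
E_g \coloneqq \sum_{\lambda\vdash g}(-1)^{g-\ell(\lambda)}c_\lambda .
\]
Write $C(z)=\sum_{i\ge1}c_iz^i$. Expanding the products $\prod_i\exp(\pm c_iz^i)$ shows that
\begin{equation}
\label{eq:exp}
\exp(C(z))=\sum_{g\ge0}H_gz^g
\qquad\text{and}\qquad
\exp(-C(z))=\sum_{g\ge0}(-1)^gE_gz^g .
\end{equation}

The derivation of the next result in \cite{FJR} takes the values of $d_g$ and $m_g$ from Bizley~\cite{Biz54}. We can do without this input, because Corollary~\ref{cor:blocks} and the size of $W(g)$ already determine both sequences.

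\begin{thm}[Path enumeration formula {\cite[Theorem 1.12]{FJR}}]
\label{thm:formula}
Let $0\le j<g$ and $j(a+b)\le k<(j+1)(a+b)$. Then
\[
|W_k(g)| = \mu_j(g) = \sum_{i=0}^{j}(-1)^iE_iH_{g-i}.
\]
\end{thm}

\begin{proof}
Take $k=0$ in Corollary~\ref{cor:blocks} to obtain
\begin{equation}
\label{eq:first}
d_g=\sum_{i=1}^g m_i\,d_{g-i}.
\end{equation}
Next sum Corollary~\ref{cor:blocks} over all $k$. The term $m_i\,d_{g-i}$ occurs for exactly $i(a+b)$ values of $k$, and the total is $|W(g)|=\binom{g(a+b)}{ga}$. Dividing by $a+b$ gives
\begin{equation}
\label{eq:second}
g\,c_g=\sum_{i=1}^g i\,m_i\,d_{g-i}.
\end{equation}
In terms of the formal power series $D=\sum_{g\ge0}d_gz^g$ and $M=\sum_{g\ge1}m_gz^g$, these identities say that $D=1/(1-M)$ and $C'=M'D$. Since $C$ and $M$ have no constant term, it follows that $C=-\log(1-M)$. Therefore $D=\exp(C)$ and $1-M=\exp(-C)$, and so by \eqref{eq:exp}
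\begin{equation}
\label{eq:bizley}
d_g=H_g \qquad\text{and}\qquad m_g=(-1)^{g+1}E_g .
\end{equation}
Finally, \eqref{eq:mu} and \eqref{eq:first} give $\mu_j(g)=d_g-\sum_{i=1}^j m_i\,d_{g-i}$. Substitute \eqref{eq:bizley} to finish.
\end{proof}

The evaluations \eqref{eq:bizley} are Bizley's theorem.

\subsection{Background on counting paths by flaws}

Results of this type go back to Chung and Feller~\cite{CF}, who showed that the number of up steps above the diagonal is uniformly distributed over the paths from $(0,0)$ to $(g,g)$. For a boundary of rational slope, Bizley~\cite{Biz54} proved \eqref{eq:bizley} by combining cyclic rotation with generating functions. Our handling of the series $D$ and $M$ is in the spirit of his, with \eqref{eq:second} taking the place of the rotation argument.

The only earlier proof of Theorem~\ref{thm:main} known to us is the original one~\cite[Section~3]{FJR}. It splits each of the two sets into two classes, according to the positions of the path points closest to the boundary on either side. It then introduces a canonical factorization for each of the four classes and a map on each, and verifies that all four maps are well defined and injective. The proof below needs none of these constructions.

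Points above the boundary have also been counted in the literature on ballot problems. Our recollection is that a formula equivalent to Theorem~\ref{thm:formula} was proposed there by Bizley~\cite{Biz67} and established by Tak\'acs (see the survey~\cite{Tak}), but we have not been able to check these two sources. We claim no novelty for the formula itself.

\subsection{Background on sorting the steps of a walk}

Our one tool, Lemma~\ref{lem:sort}, is not new. It is a bijective form of the equivalence principle of Sparre Andersen~\cite{SA}: over all orderings of a list of real numbers, the number of positive partial sums has the same distribution as the position of the first maximum partial sum. Proofs of the principle by rearrangement appear in Feller~\cite[Section XII.8]{Fel} and in Foata and Sch\"utzenberger~\cite{FS}, and the separation of the steps into two walks is used by Bertoin~\cite{Ber}. Huq~\cite[Section 4.2]{Huq} relates the principle to theorems of Chung--Feller type. We prove the lemma in full and assume nothing from these works.

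The contribution of this paper is the observation that, after sorting, Theorem~\ref{thm:main} amounts to moving one step, and that the move fails precisely for the min-max paths.

\section{Example of the main enumerative result}

\begin{example}[The case $(a,b)=(3,2)$ and $g=4$]
The values of $gc_g$ for $g=1,2,3,4$ are $2$, $42$, $1001$, $25194$. Solving \eqref{eq:second} for $m_g$ and \eqref{eq:first} for $d_g$ in turn, we find
\[
(m_1,m_2,m_3,m_4)=(2,19,293,5452), \qquad (d_1,d_2,d_3,d_4)=(2,23,377,7229).
\]
The products $m_i\,d_{4-i}$ for $i=1,2,3,4$ are then $754$, $437$, $586$, $5452$. By \eqref{eq:mu}, the values of $|W_k(4)|$ on the four blocks are $7229$, $6475$, $6038$, $5452$, matching \cite[Table 1.1]{FJR}. \lrcornerqed
\end{example}

\section{Proof of the main combinatorial result}
\label{sec:proof}

\subsection{Proof outline}

We encode a path as a pair of paths: the steps that end at a flaw, and the remaining steps. We show that this encoding is a bijection onto an easily described set of pairs. To gain one flaw, we then move the last step of the second path to the end of the first.

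\subsection{Sorting the steps of a path}

\begin{definition}[Elevation, high and low paths]
A path $p$ ending at $(i,j)$ has \textit{elevation} $h(p)\coloneqq ja-ib$. A path is \textit{high} if each of its nonempty prefixes has positive elevation, and \textit{low} if none of its prefixes has positive elevation. (The empty path is both.) A \textit{sorted pair} is a pair $(u,v)$ with $u$ high and $v$ low. \lrcornerqed
\end{definition}

Elevation is additive under concatenation, does not depend on the order of the steps, and is positive exactly when the path ends at a flaw. Every sorted pair $(u,v)$ satisfies $h(u)\ge0\ge h(v)$.

\begin{definition}[Sorting]
For a path $p$, let $p^+$ consist of the steps of $p$ that end at a flaw of $p$, and let $p^-$ consist of the other steps, both taken in their original order. Put $\sigma(p)\coloneqq(p^+,p^-)$. \lrcornerqed
\end{definition}

\begin{lemma}[Sorting lemma]
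\label{lem:sort}
For each $n\ge0$, the map $\sigma$ is a bijection from the paths with $n$ steps to the sorted pairs with $n$ steps in total.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $q$ be a path with $n-1$ steps, let $\sigma(q)=(u,v)$, and let $x$ be a step. Since $h(qx)=h(uvx)$, we have
\begin{equation}
\label{eq:append}
\sigma(qx)=
\begin{cases}
(ux,v) & \text{if } h(uvx)>0,\\
(u,vx) & \text{if } h(uvx)\le0.
\end{cases}
\end{equation}
In the first case $h(ux)\ge h(uvx)>0$, so $ux$ is high. In the second case $h(vx)\le h(uvx)\le0$, so $vx$ is low. Hence $\sigma(qx)$ is a sorted pair.

Conversely, let $(u,v)$ be any sorted pair with $n$ steps. If $h(uv)>0$, then $u$ is nonempty, and we delete its last step. If $h(uv)\le 0$, then $v$ is nonempty (because a nonempty high path has positive elevation), and we delete its last step. Call the deleted step $x$. What remains is a sorted pair, which by induction equals $\sigma(q)$ for exactly one path~$q$. By \eqref{eq:append}, the path $qx$ is the unique preimage of $(u,v)$.
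\end{proof}

\subsection{Moving one step}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P_k$ be the set of sorted pairs that contain $ga$ steps $\R$ and $gb$ steps $\U$ in total, and whose first member has $k$ steps. The path $p^+$ has one step for each flaw of $p$, so by Lemma~\ref{lem:sort} the map $\sigma$ is a bijection from $W_k(g)$ to $P_k$, and likewise from $W_{k+1}(g)$ to $P_{k+1}$.

Since $k<g(a+b)$, each pair in $P_k$ can be written uniquely as $(u,vx)$ with $x$ a single step. Here $v$ is low, so $h(v)\le 0$, and
\[
h(u)+h(v)+h(x)=0 .
\]
The theorem follows from two statements.

\begin{enumerate}
\item \textit{The map $(u,vx)\mapsto(ux,v)$ is a bijection from the pairs in $P_k$ with $h(v)<0$ to $P_{k+1}$.}

If $h(v)<0$ then $h(ux)=-h(v)>0$, so $ux$ is high and $(ux,v)\in P_{k+1}$. Conversely, write a pair in $P_{k+1}$ as $(ux,v)$ with $x$ a single step. Then $h(vx)=-h(u)\le0$, so $vx$ is low and $(u,vx)\in P_k$. Moreover $h(v)=-h(ux)<0$.

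\item \textit{The pairs in $P_k$ with $h(v)=0$ are exactly the images under $\sigma$ of the paths in $S_k(g)$.}

A path in $S_k(g)$ has the form $vux$, where $v$ has no flaws and $h(v)=0$, the path $ux$ has max flaws, and $x$ is a single step. The steps ending at flaws are exactly those of $u$, so $\sigma(vux)=(u,vx)$. Conversely, let $(u,vx)\in P_k$ with $h(v)=0$. Then $h(ux)=0$, and since $a$ and $b$ are coprime, $ux\in W(j)$ where $j(a+b)=k+1$. As $u$ is high and $v$ is low, we have $ux\in W_k(j)$ and $v\in W_0(g-j)$. So $vux$ lies in $S_k(g)$, and its image is $(u,vx)$. \qedhere
\end{enumerate}
\end{proof}

\begin{example}[The paths of Figure~\ref{fig:sample}]
Let $(a,b)=(3,2)$, so that $h(\U)=3$ and $h(\R)=-2$. With the steps that end at flaws underlined, the bijection acts on the first path of the figure as
\[
\underline{\U\R}\R\underline{\U}\R\R\R\U\underline{\U}\R
\ \xmapsto{\ \sigma\ }\ (\U\R\U\U,\ \R\R\R\R\U\R)
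\ \longmapsto\ (\U\R\U\U\R,\ \R\R\R\R\U)
\ \xmapsto{\sigma^{-1}}\
\underline{\U\R}\R\underline{\U}\R\underline{\U\R}\R\R\U .
\]
The result is the second path of the figure. \lrcornerqed
\end{example}

This bijection is in general different from that of \cite{FJR}. For $(a,b)=(3,2)$ and $g=1$, it sends $\R\R\U\R\U$ to $\R\R\U\U\R$, whereas the map of \cite{FJR} sends it to $\R\U\R\R\U$.

\section{Conclusion}

We have shown that the main combinatorial result of \cite{FJR} reduces to moving one step between the members of a sorted pair. That result, together with the binomial count of all paths, then yields $|W_k(g)|$ for all $k$ and $g$, including the two extreme cases due to Bizley.

We end with a question that remains from \cite[Section 4]{FJR}, namely whether Bizley's theorem has a direct combinatorial proof. The identities \eqref{eq:first} and \eqref{eq:second} are obtained here purely by counting, and they determine $d_g$ and~$m_g$, but we solved them using formal power series. Can the sorting map also be used to explain the individual terms $c_\lambda$ in $H_g$ and~$E_g$?

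\end{document}
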